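\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\oo}{\mathfrak o}
\newcommand{\cO}{\mathcal O}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

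\title{Embeddings of $\PSL_2(q)$ in groups of type $E_7$ and $E_8$\\ in coprime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an adjoint simple algebraic group and $H\simeq\PSL_2(q)$, where $q$ is odd and the characteristic of $G$ does not divide $|H|$. We relate the embeddings of $H$ that extend a given embedding of a Borel subgroup to the intersections of conjugacy classes of $G$ with a variety that generalises Steinberg's cross-section.

We use this to classify the Lie primitive subgroups $\PSL_2(q)$ of $E_8$ for all odd $q\ge11$. They exist exactly for $q=19,25,29,31,41,49,61$, and form $3,4,3,5,3,1,1$ conjugacy classes respectively. Their normalisers are maximal subgroups of finite groups of type $E_8$.

We also show that $\PSL_2(7)$ and $\Alt_6$ are strongly imprimitive in $E_7$. In characteristic at least $11$ these were the last undecided candidates for the socle of a maximal subgroup of a finite group of type $E_7$.
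\end{abstract}

\section{Introduction}

The maximal subgroups of the finite exceptional groups of Lie type are known, apart from certain almost simple ones \cite{LS90}. Whether a simple group gives rise to such a subgroup is mostly a question about its embeddings in the ambient algebraic group.

\begin{definition}
Let $G$ be an adjoint simple group over an algebraically closed field of characteristic $\ell\ge0$. A finite subgroup $H$ is \emph{Lie primitive} if no proper closed subgroup of positive dimension contains it. It is \emph{strongly imprimitive} if some such subgroup contains it and is stable under every automorphism of $G$, field automorphisms included, that normalises $H$. The characteristic is \emph{coprime} if $\ell=0$ or $\ell\nmid|H|$.
\end{definition}

The simple groups to be considered were listed by Liebeck and Seitz \cite{LS99}, and the list was shortened by Litterick \cite{Li}. Many of those that remain are groups $\PSL_2(q)$. Pachera \cite{Pa} used computer constructions to count, in coprime characteristic, the classes of $\PSL_2(25)$ and $\PSL_2(27)$ in $F_4$ and of $\PSL_2(29)$ and $\PSL_2(37)$ in $E_7$. The same work shows that $\Alt_6\simeq\PSL_2(9)$ is strongly imprimitive in $F_4$ and $E_6$. Craven settled types $F_4$ and $E_6$ in all characteristics \cite{CrF}, and type $E_7$ except for $\PSL_2(8)$ when $\ell=2$ and for $\PSL_2(7)$ and $\Alt_6$ when $\ell\ge5$ \cite{CrE}.

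Less is known for $E_8$. The embeddings of $\PSL_2(61)$, $\PSL_2(41)$, $\PSL_2(49)$ and $\PGL_2(31)$ were counted by computer \cite{CGL,GR01,GR98}, and \cite{Pa} records as open the question whether every $\PSL_2(31)$ extends to $\PGL_2(31)$. Our first result covers all odd $q\ge11$, and answers this question in the negative.

\begin{theorem}\label{th:E8}
Let $q\ge11$ be odd, $H\simeq\PSL_2(q)$, and let $G$ be of type $E_8$ in coprime characteristic. The conjugacy classes of Lie primitive embeddings of $H$ in $G$, and of their images, are those in Table~\ref{tab:main}. If $\ell>0$ and $r$ is the least power of $\ell$ such that a conjugate of such a subgroup $H$ lies in $E_8(r)$, then the normaliser in $G$ of that conjugate is a maximal subgroup of $E_8(r)$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\toprule
$q$&Classes of embeddings&Classes of subgroups&$N_G(H)$\\
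\midrule
19&3&3&$\PGL_2(19)$\\
25&6&3&$\PGL_2(25)$\\
25&2&1&$\PSL_2(25).2$\\
29&6&3&$H$\\
31&3&3&$\PGL_2(31)$\\
31&4&2&$H$\\
41&6&3&$H$\\
49&4&1&$H$\\
61&2&1&$H$\\
\bottomrule
\end{tabular}
\caption{Lie primitive subgroups $\PSL_2(q)$ of $E_8$ for odd $q\ge11$. The group $\PSL_2(25).2$ is the extension by a diagonal-field automorphism.}\label{tab:main}
\end{table}

As far as we know, the twelve classes of subgroups in rows 1--4 and 6 are new. The numbers of embeddings in the other rows agree with the machine computations. For $q=49$ two classes of subgroups are reported in \cite{GR01} (see \cite{Pa}); we find one, because the outer automorphism group of $H$ is transitive on the four classes of embeddings.

\begin{theorem}\label{th:E7}
Let $G$ be adjoint of type $E_7$ and let $H<G$ be isomorphic to $\PSL_2(7)$ or $\Alt_6$, in coprime characteristic. Then $C_G(H)\ne1$ and $H$ is strongly imprimitive.
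\end{theorem}

Thus for $\ell\ge11$ the undecided case (iii) of \cite[Theorem 1.1]{CrE} does not occur, and the tables there list all maximal subgroups of the almost simple groups with socle $E_7(\ell^a)$. (One entry of those tables, of type $A_2$, is determined there only up to index $2$.)

Both theorems come from a result that holds for every $G$. Put $q=p^e$, $m=(q-1)/2$ and $n=(q+1)/2$. Let $B=U\rtimes\langle s\rangle$ be a Borel subgroup of $H$, and let $c\in H$ have order $n$. A homomorphism $\beta\colon B\to G$ is \emph{admissible} if $L=C_G(\beta(U))^\circ$ is a Levi subgroup containing $\beta(U)$. This is automatic when $p$ is very good for $G$. We write $s$ also for $\beta(s)$, and put $K=C_L(s)$. In Section~\ref{s:borel} we attach to $\beta$ a unipotent group $V$, normalised by $K$, which is a product of $(\dim G-\dim L)/m$ root subgroups.

\begin{theorem}\label{th:corr}
Let $G$ be an adjoint simple group over $\C$, let $q\ge5$ be odd, and let $\beta$ be admissible. For a suitable choice of the generators $s$ and $c$ the following hold.
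\begin{enumerate}
\item[(i)] There is a $K$-equivariant injection $\rho\mapsto v_\rho$ from the set of homomorphisms $H\to G$ extending $\beta$ to $V$, such that $sv_\rho$ is conjugate to $\rho(c)$.
\item[(ii)] Suppose that $p\ge5$, that $K^\circ$ is a torus, and that $K$ is finite or $p$ is very good. Then the image contains every $v\in V$ such that $(sv)^n=1$, $C_K(v)$ is finite, and $\dim V=\dim K+\dim C_G(sv)$.
\end{enumerate}
\end{theorem}

When $L$ is a torus and $m$ is the Coxeter number, which is the situation of Kostant's conjecture, $sV$ is Steinberg's cross-section.

Several ideas in the proof come from earlier work. Gross \cite{Gr} used the cover $\PP^1\to\PP^1/H$ in characteristic $p$ to turn embeddings of $H$ into rigid local systems; we go in the opposite direction. Xu and Yi \cite{XY} deduce the rigidity of an isocrystal from that of an algebraic connection, as we do in (i). The observation that Frobenius permutes a finite set of rigid connections is due to Esnault and Groechenig \cite{EG}. Varieties like $sV$ were studied by He and Lusztig \cite{HL}. Kamgarpour and Whitbread \cite{KW}, following Lusztig, count the points of their intersections with unipotent classes in order to study irregular connections. We use no new machine computation.

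The result one would like is the classification for all $q$. We do not obtain it: the groups $\PSL_2(q)$ with $q=7,8,9,16$ in $E_8$ are not settled here, and neither are the characteristics dividing $|H|$.

Section~\ref{s:back} collects background material. Section~\ref{s:ext} proves Theorem~\ref{th:corr}, and Section~\ref{s:count} turns it into a counting method. Section~\ref{s:prim} treats the primitive subgroups and Section~\ref{s:imprim} the imprimitive ones.

\section{Background material}\label{s:back}

\subsection{Changing the characteristic}\label{s:char}

Let $F$ be a finite group with $\ell\nmid|F|$. By Larsen's theorem \cite[Appendix]{GR98}, lifting to characteristic $0$ is a bijection on conjugacy classes of homomorphisms $F\to G$. It commutes with restriction and with automorphisms of $F$, and it preserves the dimension of the centraliser.

If $C_G(H)$ contains a non-trivial unipotent element, then $H$ lies in a proper parabolic subgroup, hence in a Levi factor, and so centralises a torus. Therefore a finite $C_G(H)$ has order prime to $\ell$, and any non-trivial $C_G(H)$ contains an element $z$ of prime order different from $\ell$. Taking $F=H\times\langle z\rangle$ shows that the condition $C_G(H)=1$ is independent of the coprime characteristic. We work over $\C$ unless stated otherwise.

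\subsection{The image of a Borel subgroup of $\PSL_2(q)$}\label{s:borel}

Let $\g=\Lie G$. For a homomorphism $\rho\colon H\to G$ we put $\gamma=\rho(c)$ and $k=\dim\g^B$.

\begin{lemma}\label{l:dim}
We have $\dim\g^H=k-\frac12(\dim\g^s-\dim\g^\gamma)$ and $\dim\g^s=k+(\dim\g-\dim\g^U)/m$. The same holds for $\PGL_2(q)$, with $s$ and $c$ of orders $q-1$ and $q+1$ and with $q-1$ in place of $m$.
\end{lemma}

\begin{proof}
We have $\operatorname{Ind}_B^H1=1+\mathrm{St}$. The Steinberg character takes the values $1,-1,0$ on non-trivial split, non-split and unipotent elements, so its multiplicity in $\g$ is $\frac12(\dim\g^s-\dim\g^\gamma)$. The second formula holds because $\langle s\rangle$ acts freely on the non-trivial characters of $U$.
\end{proof}

Let $\beta$ be admissible. Since $G$ is adjoint, $Z(L)$ is a torus. Fix a primitive $p$th root of unity $\xi$. There is a unique $\bar X\in X_*(Z(L))\otimes\F_q$ such that $\beta(b)=\operatorname{Tr}(b\bar X)(\xi)$ for all $b\in U=\F_q$. It is an eigenvector of $s$ whose eigenvalue has order $m$. As $p\nmid m$, it lifts to
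\[X\in X_*(Z(L))\otimes W(\F_q),\qquad \Ad(s)X=\zeta X,\]
where $W(\F_q)$ is the ring of Witt vectors and $\zeta$ has order $m$. Take roots with respect to an $s$-stable maximal torus $T$ of $L$ containing a maximal torus of $K$. Then $\alpha(X)$ is a $p$-adic unit for each root $\alpha$ outside $L$.

Fix a field isomorphism $\C_p\simeq\C$. Choose an open sector of angle $2\pi/m$ in $\C$ with no non-zero $\alpha(X)$ on its boundary. We define $V$ to be the product of the root subgroups for which $\alpha(X)$ lies in the sector.

For $\gamma\in G$ with $\gamma^n=1$, we call $(\beta,\gamma)$ \emph{balanced} if $\dim V=k+\dim\g^\gamma$, or equivalently if $\dim\g^s-\dim\g^\gamma=2k$. An \emph{extension} of $(\beta,\gamma)$ is a homomorphism $\rho$ extending $\beta$ with $\rho(c)$ conjugate to $\gamma$. By Lemma~\ref{l:dim}, an extension has finite centraliser exactly when the pair is balanced.

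\begin{lemma}\label{l:lang}
Suppose that $Z(L)^s$ is finite. Then $K\to(L/Z(L))^s$ is surjective, and two elements of $sL$ are $L$-conjugate if and only if the automorphisms they induce on $L/Z(L)$ are $L$-conjugate.
\end{lemma}

\begin{proof}
The endomorphism $z\mapsto[z,s]$ of the torus $Z(L)$ has finite kernel, so it is surjective.
\end{proof}

We use \cite{Ho} for the groups $N_G(L)/L$, and \cite{Sp} for regular elements of Weyl groups. In an adjoint group, the lifts of a regular elliptic element of order $m$ are conjugate to the value at a primitive $m$th root of unity of the half-sum of the positive coroots \cite{RLYG}.

\subsection{Embeddings with finite centraliser}

An element of $G$ of order dividing $j$ has centraliser of dimension at least $d_j=\operatorname{rank}G+2\sum_i\lfloor e_i/j\rfloor$, where the $e_i$ are the exponents \cite{La}. The classes of such elements correspond, up to diagram symmetries, to Kac coordinates. These are labellings of the extended Dynkin diagram by non-negative integers whose sum, weighted by the marks, is $j$. The nodes labelled $0$ form a base for the roots of the centraliser.

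\begin{lemma}\label{l:list}
Let $G=E_7$ and $q\in\{7,9\}$, or let $G=E_8$ and $q\ge11$ be odd. If $\rho\colon H\to G$ has finite centraliser, then it is described by a row of Table~\ref{tab:list}.
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{ccccl}
\toprule
$G$&$q$&$\dim\g^U$&$k$&Roots of $C_G(\gamma)$ (number of classes, if more than one)\\
\midrule
$E_7$&7&19&5&$A_4A_2$, \ $A_3^2A_1$\\
&9&13&3&$A_3A_2A_1$ (2)\\
\midrule
$E_8$&11&28&4&$A_4A_3$\\
&13&20&2&$A_4A_2A_1$ (3)\\
&17&16&1&$A_3A_2A_1$ (3), \ $A_2^3A_1$\\
&19&14&2&$A_2^2A_1^2$\\
&25&8&0&$A_2A_1^3$ (6), \ $A_2^2$\\
&29&10&1&$A_1^4$\\
&31&8&0&$A_1^4$ (3), \ $A_2A_1$ (2)\\
&41&8&0&$A_1^2$ (3)\\
&49&8&0&$A_1$ (2)\\
&61&8&0&$\emptyset$\\
\bottomrule
\end{tabular}
\caption{Possibilities for an embedding with finite centraliser. All the subsystems are of Levi type except $A_3^2A_1$ and $A_2^3A_1$.}\label{tab:list}
\end{table}

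\begin{proof}
By Lemma~\ref{l:dim},
\[\dim\g^U=\dim\g-\tfrac m2(\dim\g^s+\dim\g^\gamma)\le\dim\g-\tfrac m2(d_m+d_n),\]
and $\dim\g^U\equiv\dim\g\pmod m$. On the other hand $\dim\g^U\ge d_p$ if $q=p$. For $q=25,49$ the group $U$ is toral, so $\dim\g^U\ge8$. Elements of order $3$ have trace at least $-2$ in $E_7$ and at least $-4$ in $E_8$, so $\dim\g^U\ge13$ for $q=9$ and $\dim\g^U>5$ for $q=27$. These bounds exclude all $q$ not in the table. For the others they force $\dim\g^s=d_m$ and $\dim\g^\gamma=d_n$.

The last column is read from Kac coordinates. We give the two longest cases. Name the nodes for $E_8$ by their marks, $1,2,3,4,5,6,4',2'$ along the chain and $3'$ on the branch. For $n=16$ the sets of zero labels are
\[\{3,5,4',3'\},\ \{2,5,4',3'\},\ \{2,4,6,2'\};\qquad\{3,5,6\},\ \{4,6,4'\}.\]
For $n=13$ they are $\{3,4,6,4'\}$, of type $A_2^2$, and
\[\{1,3,5,6,2'\},\ \{2,4,6,2',3'\},\ \{1,4,5,4',3'\},\ \{2,4,5,4',3'\},\ \{2,3,5,4',3'\},\ \{3,5,4',2',3'\}.\qedhere\]
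\end{proof}

\subsection{Character values of finite reductive groups}

In this subsection $M$ is a connected reductive group of bounded rank, with simply connected derived group, over a field $\F_r$ of large characteristic. Implied constants do not depend on $r$. For a unipotent class $\cO$ put $A(\cO)=\frac12\dim\cO$. Let $\delta(\cO)$ be the largest semisimple corank of a Levi subgroup from which $\cO$ is induced.

Every irreducible character $\chi$ of $M(\F_r)$ has a \emph{wave front set} $\cO_\chi$, a unipotent class with the following properties \cite{Lu,AA,Ta}.
\begin{itemize}
\item The character $\chi$ occurs in the generalised Gelfand--Graev character $\Gamma_u$ for some $u\in\cO_\chi$, and for no $u$ outside the closure of $\cO_\chi$.
\item We have $\chi(1)\asymp r^{A(\cO_\chi)}$.
\item If the semisimple label of $\chi$ has its connected centraliser in a Levi subgroup of the dual group, then $\cO_\chi$ is induced from the corresponding Levi subgroup of $M$. In particular there are $O(r^{\delta(\cO)})$ characters with wave front set $\cO$.
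\end{itemize}
For a reductive subgroup $C$, let $f_C(\cO)$ be half the largest dimension of a unipotent class of $C$ contained in $\overline\cO$. For Levi subgroups, bounds of the following kind are due to Bezrukavnikov, Liebeck, Shalev and Tiep \cite{BLST}.

\begin{lemma}\label{l:char}
Let all simple factors of $C$ be of type $A$, and put $f=f_C(\cO_\chi)$.
\begin{enumerate}
\item[(i)] If $C=C_M(\gamma)$ with $\gamma\in M(\F_r)$ semisimple, then $\chi(\gamma)=O(r^f)$.
\item[(ii)] If $M$ is split and $C$ is a split Levi subgroup, then the constituents of the Harish-Chandra restriction ${}^*R_C\chi$ have degree $O(r^f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $h(u)=\chi(\gamma u)$ for unipotent $u\in C(\F_r)$. For a Green function $Q_S$ of $C$, the character formula gives
\[\langle h,Q_S\rangle=|S(\F_r)|^{-1}\sum_\theta\langle\chi,R_S^M\theta\rangle\theta(\gamma)=O(\langle Q_S,Q_S\rangle).\]
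So the projection $h'$ of $h$ to the span of the Green functions is a combination, with bounded coefficients, of restrictions of unipotent characters of $C$. In type $A$ this span consists of all functions constant on geometric classes. Hence $h'$ is the average of $h$ under $C_{\rm ad}(\F_r)$, and $h'(1)=\chi(\gamma)$.

Let $u\in C(\F_r)$ be unipotent and outside $\overline{\cO_\chi}$. Up to a scalar, $\Gamma_u$ is induced from a linear character $\psi$ of a unipotent group $U_2$, and we may take both to be $\gamma$-stable. The idempotent $e_\psi$ annihilates $\chi$, so $\chi(\gamma e_\psi)=0$. By coprime action,
\[\chi(\gamma e_\psi)=|U_2\cap C|^{-1}\sum_{y\in U_2\cap C}\psi(y)^{-1}h(y).\]
Thus $h$, and with it $h'$, is orthogonal to the characters $\Gamma_u$ of $C$ for all such $u$. The unipotent characters of $C$ have distinct wave front sets. Considering a maximal one among those that occur in $h'$, we see that they all lie in $\overline{\cO_\chi}$. So $h'(1)=O(r^f)$.

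(ii) There are boundedly many constituents. If $D$ is their largest degree, then ${}^*R_C\chi$ is $O(D)$ on $Z(C)(\F_r)$ and has mean square at least $D^2$ there. It agrees with $\chi$ at the elements with centraliser $C$, which are all but a proportion $O(1/r)$. Now apply (i).
\end{proof}

Table~\ref{tab:f} bounds the functions $f_C$ that we need. A unipotent class of $C$ is regular in a Levi subgroup of $C$. When the corresponding subsystem is of Levi type in $M$, it is the Bala--Carter label of the class in $M$. In the remaining cases we use that the regular class of $A_2^3<E_6$ is $D_4(a_1)$, or we read the class from its Jordan blocks in $D_3D_3<D_6$ or $D_3D_2<D_5$. The dimensions of the classes are in \cite[Chapter 13]{Ca}.

\begin{table}[ht]
\centering
\begin{tabular}{cll}
\toprule
$M$&$C$&Pairs $A{:}f$\\
\midrule
$E_6$&$A_2^2A_1$&11:2, 16:4, 20:5, 24:6, 27:7\\
&$A_3A_1^2$&11:3, 16:4, 20:5, 21:6, 25:7, 29:8\\
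\midrule
$E_7$&$A_2A_1^3$&17:2, 26:3, 32:4, 35:5, 42:6\\
&$A_3A_2A_1$&17:3, 26:5, 32:6, 35:7, 41:8, 45:9, 50:10\\
&$A_4A_2$&17:4, 26:6, 32:8, 38:9, 41:10, 45:11, 49:12, 53:13\\
&$A_3^2A_1$&17:3, 26:6, 32:7, 33:8, 38:9, 42:10, 45:11, 50:12, 52:13\\
\midrule
$E_8$&$A_1^j$, $j\le4$&the first $j$ of 29:1, 46:2, 56:3, 64:4\\
&$A_2$&29:2, 57:3\\
&$A_2A_1$&29:2, 46:3, 68:4\\
&$A_2A_1^3$&29:2, 46:3, 56:4, 64:5, 77:6\\
&$A_2^2$&29:2, 46:4, 68:5, 78:6\\
&$A_2^2A_1^2$&29:2, 46:4, 56:5, 64:6, 77:7, 84:8\\
&$A_2^3A_1$&29:2, 46:4, 56:6, 64:7, 77:8, 83:9, 88:10\\
&$A_3A_2A_1$&29:3, 46:5, 56:6, 64:7, 73:8, 81:9, 91:10\\
&$A_4$&29:4, 46:6, 57:7, 68:8, 74:9, 90:10\\
&$A_4A_2A_1$&29:4, 46:6, 56:8, 64:9, 73:10, 77:11, 84:12, 91:13, 98:14\\
&$A_4A_3$&29:4, 46:7, 56:9, 64:10, 73:11, 77:12, 81:13, 89:14, 94:15, 100:16\\
\bottomrule
\end{tabular}
\caption{For $\cO\ne1$ we have $f_C(\cO)\le f$, where $A{:}f$ is the last pair with $A\le A(\cO)$.}\label{tab:f}
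\end{table}

Counting the roots of Levi subgroups gives the following bounds, for $j=1,2,3,4$ in $E_8$ and $j=1,2,3$ in $E_7$:
\begin{equation}\label{e:delta}
\delta(\cO)\ge j\ \Longrightarrow\ A(\cO)\ge57,\,84,\,100,\,108\ \ (E_8),\qquad A(\cO)\ge27,\,43,\,51\ \ (E_7).
\end{equation}

\section{Extending an embedding of the Borel subgroup}\label{s:ext}

Throughout this section $\beta$ is admissible and $\kk=\Lie K$.

\subsection{The variety $sV$}

Extend the sector defining $V$ on one side to a half-plane. This gives a parabolic subgroup $P=LN$ with $V\le N$. Cutting the half-plane into sectors of angle $2\pi/m$, the last one possibly smaller, gives $N=N_1\cdots N_j$ with $N_1=V$. We choose the side so that $s^{-1}N_{i+1}s\le N_i$. Put $N'=N_2\cdots N_j=P\cap sNs^{-1}$. Part (i) below is a version of the cross-section theorem of \cite{HL}, and it also holds over finite fields.

\begin{lemma}\label{l:slice}
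\begin{enumerate}
\item[(i)] For $l\in L$, the map $N'\times V\to lsN$, $(y,v)\mapsto y^{-1}(lsv)y$, is bijective.
\item[(ii)] If $C_K(v)$ is finite, then $sV$ meets the conjugacy class of $sv$ transversally at $sv$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\sigma(y)=(ls)^{-1}y(ls)$. Given $y_0\in N$ we must solve $\sigma(y)y_0=vy$. Since $N_1\cdots N_{i-1}$ is a group, the $N_i$-component of the left side depends only on the components of $y$ in $N_{i+1},\dots,N_j$. This determines the components of $y$ in decreasing order, and then $v$.

(ii) Suppose that $Y\in\g$ is orthogonal to both tangent spaces, translated to the identity. Then $Y$ is fixed by $sv$. By (i) it is orthogonal to $\Lie N$, so $Y\in\Lie C_P(sv)$. Let $yl\in C_P(sv)$, with $y\in N$ and $l\in L$, and write $l(sv)l^{-1}=l'sv'$ with $l'=lsl^{-1}s^{-1}$. From $yl'sv'=svy$ we get $yl'\in P\cap sNs^{-1}=N'$. So $l'=1$, and then $y=1$ by (i). Thus $C_P(sv)=C_K(v)$, and $Y=0$.
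\end{proof}

\subsection{Connections}

We consider $G$-connections on $\Gm$ with coordinate $t$. We write them on the cover $x^m=t$, with $\zeta$ acting through $s$. For $\kappa\in\kk$, let $M_\kappa$ be the connection
\[d-\pi X\,dx+\kappa\,dx/x,\qquad\text{where }\pi^{p-1}=-p.\]
A \emph{framing} of a connection by $M_\kappa$ is an isomorphism with $M_\kappa$ over $\C((1/t))$. Framings are by $M_0$ unless stated otherwise. The formal automorphism group of $M_0$ is $K$.

We use the classification by Stokes data \cite[Appendix A]{Bo}, \cite{BY} in the following form.

\begin{proposition}\label{p:stokes}
The isomorphism classes of connections that are regular singular at $0$ and framed by $M_\kappa$ are in bijection with $V$. The monodromy of the connection attached to $v$ is conjugate to $\exp(\pm2\pi i\kappa/m)sv$. For $\kappa=0$ the bijection is $K$-equivariant, and a subspace of $\g$ stable under $X$, $s$ and the root components of $v$ defines a subconnection of the adjoint connection.
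\end{proposition}

Indeed, on the $x$-line there is one Stokes multiplier for each direction of a non-zero $\alpha(X)$, and it lies in the product of the corresponding root subgroups. By equivariance, those in one sector of angle $2\pi/m$ determine the others, and $v$ is their product. The generators $s$ and $c$ in Theorem~\ref{th:corr} are those which correspond to a simple loop in the $t$-line under the covers $t^{1/m}$ and $t^{1/n}$ below.

We now regard connections as $p$-adic analytic objects, and put $|x|=|t|^{1/m}$. Rigid analytic GAGA and the Tannakian formalism allow us to glue $G$-connections that are meromorphic at $0$ and $\infty$.

Let $E$ be a framed connection, regular singular at $0$, with monodromy of order dividing $n$. It is formally trivial at $0$ after adjoining $t^{1/n}$, and the trivialisation converges near $0$ by the $p$-adic Cauchy theorem. Let $R_0(E)\ge1$ and $R_\infty(E)\ge1$ be minimal such that this trivialisation converges for $|x|<1/R_0(E)$ and the framing converges for $|x|>R_\infty(E)$. We allow $R_\infty(E)=\infty$.

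\subsection{A $p$-adic cover}

Let $H$ act on the $z$-line over $\overline\F_p$, and put $x_0=z^q-z$. The function $t=(1+x_0^{q-1})^n/x_0^{qm}$ has degree $|H|$ and $H$-invariant divisor, so it is the quotient map. It is \'etale over $\Gm$, with inertia groups $\langle c\rangle$ over $0$ and $B$ over $\infty$. The local extension at $0$ is given by $t^{1/n}$. Since $t^{1/m}-x_0$ vanishes at $z=\infty$, the local extension there is isomorphic to $z^q-z=x$, $x^m=t$.

Finite \'etale covers lift uniquely to weakly complete lifts, and any two weakly complete lifts of a smooth affine curve are isomorphic \cite{vdP}. So for some $R>1$ we obtain a Galois cover
\[\mathcal Y\to\mathcal A=\{t:1/R<|x|<R\}\]
with group $H$. Here $\mathcal Y$ is the complement in $\PP^1$ of closed discs, one in each residue class of $\PP^1(\F_{q^2})$. The rings of integral germs at the ends of $\mathcal A$ are henselian \cite{Ma}. Hence, after decreasing $R$, the cover is induced from the cover $t^{1/n}$ on $1/R<|x|<1$, and from the $B$-cover $z^q-z=x$ on $1<|x|<R$.

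Dwork's series $\exp(\pi(x-x^p))$ converges for $|x|<R_D=p^{(p-1)/p^2}$ \cite{Dw}. It follows that, for $a\in W(\F_q)$, the function $\exp(\pi a(z^q-z))$ converges on a disc of radius greater than $1$ that does not depend on $a$. An element $b\in U$ multiplies it by $\xi^{\operatorname{Tr}(\bar ab)}$ for a fixed primitive $p$th root of unity $\xi$, which we use in the definition of $X$. So, for $R$ close to $1$, the horizontal section $\exp(\pi Xx)$ identifies $M_0$ on $1<|x|<R$ with the connection associated to the $B$-cover and $\beta$.

\begin{proof}[Proof of Theorem~\ref{th:corr}(i)]
An extension $\rho$ of $\beta$ and the cover $\mathcal Y$ define a connection on $\mathcal A$. Glue it to $M_0$ on $|x|>1$, and to the connection associated to $t^{1/n}$ and $\rho(c)$ on $|x|<1$. This gives a framed algebraic connection $E_\rho$ with monodromy $\rho(c)$. Let $v_\rho\in V$ be the corresponding element. The construction is $K$-equivariant.

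A framed isomorphism $E_\rho\simeq E_{\rho'}$ pulls back to a horizontal, hence constant, function $g\colon\mathcal Y\to G$ that conjugates $\rho$ to $\rho'$. On $|x|>1$ the isomorphism is the identity of $M_0$, so $g=1$.
\end{proof}

\begin{lemma}\label{l:closed}
If $\rho$ has finite centraliser, then the $K^\circ$-orbit of $v_\rho$ is closed and $C_K(v_\rho)$ is finite.
\end{lemma}

\begin{proof}
The stabiliser of $v_\rho$ centralises $\rho$. If the orbit is not closed, the Hilbert--Mumford criterion gives a non-trivial cocharacter $\lambda$ of $K$ with $v_\rho$ in the parabolic subgroup $P(\lambda)$. Then $\Lie P(\lambda)$ defines a subconnection of the adjoint connection. Pulling back to $\mathcal Y$ shows that $\rho(H)\le P(\lambda)$. So $\rho(H)$ centralises a torus, a contradiction.
\end{proof}

\begin{lemma}\label{l:good}
If $R_0(E)<R$ and $R_\infty(E)<R$, then $E\simeq E_\rho$ for some $\rho$ extending $\beta$.
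\end{lemma}

\begin{proof}
The pull-back of $E$ to $\mathcal Y$ is trivial on an annulus around each missing disc. It therefore extends to a connection on $\PP^1$ without singularities, which is trivial. Take the horizontal trivialisation that is given by the framing and $\exp(\pi Xx)$ on the end fixed by $B$. The action of $H$ on it is a homomorphism $\rho$ extending $\beta$, and $E\simeq E_\rho$ on $\mathcal A$. By construction this isomorphism extends over both discs and respects the framings.
\end{proof}

\begin{lemma}\label{l:frob}
Fix $\gamma$ with $\gamma^n=1$. The set of framed connections $E$ with monodromy conjugate to $\gamma$ and $R_\infty(E)<R_D^p$ has an injective $K$-equivariant self-map $\Phi$ such that $R_i(\Phi E)\le R_i(E)^{1/q^2}$ for $i=0,\infty$.
\end{lemma}

\begin{proof}
Pull $E$ back by $t\mapsto t^p$. On $|x|>R_\infty(E)^{1/p}$ the result is identified with $d-\pi X\,d(x^p)$, with $\zeta$ acting through $s^p$. Let $X'$ be the preimage of $X$ under the Frobenius automorphism of $W(\F_q)$, so that $\Ad(s^p)X'=\zeta X'$. Write each coordinate of $X'$ as a Teichm\"uller element plus a multiple of $p$. This shows that $\exp(\pi(X'x-Xx^p))$ converges for $|x|<R_D$.

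Use this function to glue the pull-back on $|x|<R_D$ to $d-\pi X'dx$ on $|x|>R_\infty(E)^{1/p}$. We obtain a framed connection for the data $(X',s^p,\gamma^p)$, whose two radii are at most the $p$th roots of those of $E$.

A framed isomorphism between two connections obtained in this way is $\mu_p$-invariant on the gluing annulus, hence on $|x|<R_D$. So it descends, and the framings extend it to an isomorphism of the original connections. The operation is therefore injective. After $2e$ steps the data return to $(X,s,\gamma)$, and we let $\Phi$ be the composite.
\end{proof}

\subsection{Integral models}

Let $\g_j$ be the $\zeta^j$-eigenspace of $s$, let $G_0=C_G(s)^\circ$, and let $T_0$ be a maximal torus of $G_0$. For $\eta\in\frac1nX_*(T_0)$, consider the operator $D=x\frac d{dx}+\ad\eta$ on $\bigoplus_j\g_jx^j$. Let $\pp$ and $\pp^+$ be the sums of its non-negative and its positive eigenspaces. Subscripts denote the degree in $x$. Thus $\pp_0$ is the Lie algebra of a parabolic subgroup $Q$ of $G_0$.

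\begin{lemma}\label{l:normal}
Let $E$ be regular singular at $0$ and framed by $M_\kappa$, with monodromy $\gamma$ of order dividing $n$. Then $E\simeq d+a\,dx/x$, where $a=\sum_{j\le1}a_jx^j$ and, for some $\eta$ and some $g\in G_0$,
\begin{equation}\label{e:normal}
a\in\eta+\pp^+,\qquad a_1=-\pi\Ad(g)X,\qquad \Ad(g)^{-1}a_0-\kappa\perp\kk .
\end{equation}
Here $g$ is the value of the framing at $\infty$. Conversely, for this $(\eta,g)$, every solution of \eqref{e:normal} with $\kappa=0$ has monodromy $\gamma$ and a unique framing by $M_0$ with value $g$.
\end{lemma}

\begin{proof}
At $0$, the connection $E$ is formally isomorphic to some $d+\eta\,dx/x$. Trivialise the bundle on $\Gm$, so that the two formal isomorphisms become elements of the loop groups at $0$ and $\infty$. By the Birkhoff decomposition we may change the trivialisation, and move $\eta$ by the extended affine Weyl group, so that they lie in the parahoric subgroups corresponding to $\pp$ and to $\bigoplus_{j\le0}\g_jx^j$. The first of these groups preserves $\eta+\pp^+$. The second gives $a_1$ and shows that $a_0-\Ad(g)\kappa\in[a_1,\g_{-1}]$. This is \eqref{e:normal}.

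Conversely, $D$ is invertible on $\pp^+$, so all elements of $\eta+\pp^+$ are formally equivalent at $0$. At $\infty$, conjugate by $g^{-1}$. Since $\ad X$ is invertible on $\g/\Lie L$, successive gauge transformations in root subgroups bring the connection to the form
\begin{equation}\label{e:split}
d-\pi X\,dx+\sum_{j\ge1}b_jx^{-j}\,dx/x,\qquad b_j\in\Lie L.
\end{equation}
The last term is regular at $\infty$, so it can be removed inside $L$. The framing with value $g$ is unique, and hence equivariant.
\end{proof}

\begin{lemma}\label{l:integral}
Assume the hypotheses on $p$ and $K$ in Theorem~\ref{th:corr}(ii). If the affine space $\mathfrak A$ of solutions of \eqref{e:normal} with $\kappa=0$ is non-empty, then its points with $R_\infty<R_D^p$ are Zariski dense.
\end{lemma}

\begin{proof}
Let $\oo$ be the ring of integers of $\C_p$. Choose a split model of $(G,T)$ over $\oo$ with $s\in G(\oo)$; this is possible because $s$ normalises $T$ and has finite order. Then $G_0$ is reductive over $\oo$, and we may take $T_0$ to be defined over $\oo$. We are free to move $g$ within $QgK^\circ$, so we may assume $g\in G_0(\oo)$.

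We claim that $g$ can be chosen so that $\mathfrak A$ has a point with $a_0$ integral. If $K$ is finite, take $a_0=\eta$, which is integral since $p\nmid n$.

Otherwise embed $Q\backslash G_0$ equivariantly in a projective space over $\oo$, and write the point $Qg$ as a sum of weight vectors for $K^\circ$. Translation by $K^\circ$ adds an arbitrary rational linear function of the weight to their valuations. Choose it so that the weights of minimal valuation have the same affine span as all the weights that occur. Then the stabilisers in $K^\circ$ of $Qg$ and of its reduction have the same maximal subtorus $S'$.

Over the residue field, let $Y\in\kk$ satisfy $\Ad(g)Y\in\pp_0$. Then $\Ad(g)Y$ is tangent to a maximal torus of $Q$. Since $p$ is good, the connected centraliser of $Y$ in $G$ is an $s$-stable Levi subgroup, and $g$ conjugates its centre $Z$ into $Q$. Hence $Y\in\Lie(Z^s)\subseteq\Lie S'$. So the map $\kk/\Lie S'\to\g_0/\pp_0$ is injective over the residue field.

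As $p$ is very good, $\g(\oo)$ has a perfect invariant form, and the dual map $\pp_0^+(\oo)\to(\kk/\Lie S')^*(\oo)$ is surjective. The last condition in \eqref{e:normal} is solvable over $\C_p$, so it is solvable over $\oo$. This proves the claim.

It follows that the points of $\mathfrak A$ with integral coefficients in the coordinate $\pi x$ are Zariski dense. For such a point the reduction to \eqref{e:split} takes place in $G(\oo[[1/\pi x]])$, because the non-zero $\alpha(X)$ are units. By the $p$-adic Cauchy estimate, the final gauge transformation converges for $|1/\pi x|<|\pi|$. Hence $R_\infty\le p^{2/(p-1)}$, which is less than $R_D^p=p^{(p-1)/p}$ because $p\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:corr}(ii)]
Put $\gamma=sv$, let $E$ be the connection attached to $v$, and write it as a point $a\in\mathfrak A$. Put $\kk'=\Ad(g)\kk$. The connected group of gauge transformations with Lie algebra $(\pp_0\cap\kk')\oplus\pp_{<0}$ acts on $\mathfrak A$. It changes framings only by elements of $K^\circ$, and the stabiliser of $a$ is finite. The direction of $\mathfrak A$ is $(\pp^+_0\cap\kk'^\perp)\oplus\pp^+_{<0}$. So $\dim\mathfrak A$ exceeds the dimension of the group by
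\[\dim\pp_0^+-k-\dim(\ker D)_{<0}=\tfrac12(\dim\g^s-\dim\g^\gamma)-k=0.\]
The orbit of $a$ is therefore open, and Lemma~\ref{l:integral} gives $R_\infty(E)<R_D^p$.

By Lemma~\ref{l:slice}(ii), the elements $v'$ with finite stabiliser and $sv'$ conjugate to $\gamma$ form a smooth variety of dimension $k$. So they form finitely many $K$-orbits, and $\Phi$ permutes these orbits. The radii are constant on orbits, so Lemma~\ref{l:frob} forces $R_0(E)=R_\infty(E)=1$. Now apply Lemma~\ref{l:good}.
\end{proof}

\begin{proposition}\label{p:exist}
Assume the hypotheses on $p$ and $K$ in Theorem~\ref{th:corr}(ii), and let $\gamma^n=1$. If $lsV$ meets the class of $\gamma$ for generic $l\in L$, then $(\beta,\gamma)$ has an extension.
\end{proposition}

\begin{proof}
The $L$-conjugates of $K^\circ s$ are dense in $Ls$, so the hypothesis also holds for generic $l\in K^\circ$. By Proposition~\ref{p:stokes} and Lemma~\ref{l:normal}, \eqref{e:normal} has a solution for some $\kappa$ that pairs irrationally with every non-zero cocharacter of $K^\circ$. If such a cocharacter $\lambda$ fixed $Qg$, then $\langle\kappa,\lambda\rangle=\langle\eta,\Ad(g)\lambda\rangle$ would be rational. So $\pp_0\cap\Ad(g)\kk=0$, and \eqref{e:normal} has a solution for every $\kappa$, in particular for $\kappa=0$. By Lemma~\ref{l:integral} there is a solution $E$ with $R_\infty(E)<R_D^p$. Lemma~\ref{l:good} applies to $\Phi^jE$ for large $j$.
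\end{proof}

\section{Counting the extensions}\label{s:count}

Let $(\beta,\gamma)$ be balanced. We lift $s$, $\gamma$ and $L$ to the simply connected cover $\tilde G$, keeping the same letters. For a fixed lift of $s$ there are at most $|Z(\tilde G)|$ lifts of the class of $\gamma$. We reduce modulo a large prime, and let $r\to\infty$ through the orders of the extensions of a finite field over which everything is split. In sums and averages, a group stands for its $\F_r$-points. Put
\[\mathcal N(l,\gamma)=r^{-k}\,\#\{v\in V:lsv\text{ is conjugate to }\gamma\}\qquad(l\in L).\]

For an $s$-stable irreducible character $\varphi$ of $L$, let $\tilde\varphi$ be an extension to $L\langle s\rangle$. The functions $l\mapsto\tilde\varphi(ls)$ are orthonormal. A \emph{pair} $(\chi,\varphi)$ consists of an irreducible character $\chi$ of $\tilde G$ and an $s$-stable constituent $\varphi$ of ${}^*R_L\chi$. Its multiplicity $\mu_{\chi,\varphi}$ is bounded, and each $\chi$ or $\varphi$ lies in boundedly many pairs. Let $e_N$ be the averaging idempotent of $N$.

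\begin{proposition}\label{p:formula}
Up to a factor $1+o(1)$,
\begin{equation}\label{e:formula}
\mathcal N(l,\gamma)=\sum_\chi\chi(\gamma^{-1})\chi(lse_N)=\sum_{(\chi,\varphi)}\chi(\gamma^{-1})\,\tau_{\chi,\varphi}\,\tilde\varphi(ls),
\end{equation}
where $|\tau_{\chi,\varphi}|\le(1+o(1))\,\mu_{\chi,\varphi}\,(\varphi(1)/\chi(1))^{1/m}$. The trivial character contributes $1$.
\end{proposition}

\begin{proof}
The first equality follows from the orthogonality relations and Lemma~\ref{l:slice}(i), since $|V|/|C_{\tilde G}(\gamma)|\sim r^k$.

The operator $J=e_Nse_N$ acts on the $\varphi$-isotypic part of ${}^*R_L\chi$ as the tensor product of the action of $s$ in $\tilde\varphi$ with an operator on the multiplicity space. Let $\tau_{\chi,\varphi}$ be the trace of that operator. If a half-plane lies between two others that differ by a rotation of at most a half-turn, its idempotent can be omitted between theirs. Hence $J^m=s^m\Pi$, where $s^m$ is central, $\Pi=e_Ne_{N^-}e_N$, and $N^-$ is opposite to $N$.

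The operator $\Pi$ is positive semidefinite. Its trace on the $\varphi$-isotypic part of the regular representation of $\tilde G$ is $|\tilde G|\varphi(1)^2/(|L||N|^2)\sim\varphi(1)^2$. So each eigenvalue $\lambda$ on the part belonging to $(\chi,\varphi)$ satisfies $\chi(1)\varphi(1)\lambda\le(1+o(1))\varphi(1)^2$. This gives the bound.
\end{proof}

\begin{lemma}\label{l:orbits}
Let $L_1$ be a connected normal $s$-stable subgroup of $L$ such that $S_1=C_{L_1}(s)^\circ$ is a torus, and let $Z$ be a subtorus of the centre of $C_{\tilde G}(\gamma)$. Let $\nu\ge1$ be an integer. Suppose that there are numbers $\nu_r$ with $\limsup|\nu_r-\nu|<1$ such that $\mathcal N(l,\gamma z)-\nu_r$ tends to $0$ in mean square. Here $l\in L_1$, and $z$ ranges over the elements of $Z$ with $C_{\tilde G}(\gamma z)=C_{\tilde G}(\gamma)$.

Then, for generic $(l,z)$, the intersection of $lsV$ with the class of $\gamma z$ has dimension $k$ and exactly $\nu$ components of that dimension. The extensions $\rho$ with $sv_\rho$ conjugate to $\gamma$ in $\tilde G$ form at most $\nu$ orbits under $K^\circ$.
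\end{lemma}

\begin{proof}
Suppose that the generic intersection has $j$ components of top dimension $d$. By the Lang--Weil and Chebotarev theorems, after enlarging the ground field, a positive proportion of the intersections have $(j+o(1))r^d$ points. So $d=k$ and $j=\nu$.

By Lemma~\ref{l:closed}, the orbits of the $v_\rho$ are closed, so they are separated by invariant functions on $V$. By Lemma~\ref{l:slice}(ii), each $v_\rho$ deforms to a point of the intersection for every $(l,z)\in S_1\times Z$ near the identity. The intersection is smooth of dimension $k$ at that point, and the stabiliser is finite. Note that $K^\circ$ acts on the intersection, since it centralises its normal subtorus $S_1$. So distinct orbits deform to distinct open orbits, and these give distinct components of dimension $k$. Finally, the $L_1$-conjugates of $S_1s$ are dense in $L_1s$.
\end{proof}

\begin{corollary}\label{c:unique}
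Suppose that $K^\circ$ is a torus, that $L$ and $C=C_G(\gamma)^\circ$ have only factors of type $A$, and that
\begin{equation}\label{e:ineq}
m f_C(\cO)+f_L(\cO)+\tfrac m2\min(k,\delta(\cO))<A(\cO)
\end{equation}
for every unipotent class $\cO\ne1$. Then the extensions of $(\beta,\gamma)$ form at most $|Z(\tilde G)|$ orbits under $K^\circ$. Under the hypotheses on $p$ in Theorem~\ref{th:corr}(ii), an extension exists.
\end{corollary}

\begin{proof}
There are $O(r^k)$ characters $\varphi$ stable under $s$, since this is the number of $L$-classes in $Ls$. So there are $O(r^{\min(k,\delta(\cO))})$ pairs with $\cO_\chi=\cO$. By Lemma~\ref{l:char}, each has coefficient $O(r^{f_C+(f_L-A)/m})$ in \eqref{e:formula}. By orthogonality and \eqref{e:ineq}, $\mathcal N(l,\gamma)\to1$ in mean square over $L$. Apply Lemma~\ref{l:orbits} and Proposition~\ref{p:exist}.
\end{proof}

\begin{lemma}\label{l:cent}
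Suppose that the extensions of $(\beta,\gamma)$ form at most $j$ orbits under $K^\circ$, and that $C_G(\beta(B))$ has more than $j$ components. Then every extension has non-trivial centraliser.
\end{lemma}

\begin{proof}
The identity component of $C_G(\beta(B))$ is $K^\circ$, so a free orbit would split into more than $j$ orbits under $K^\circ$.
\end{proof}

\section{Primitive subgroups}\label{s:prim}

In this section $G$ is of type $E_8$.

\subsection{General strategy}

For each row of Table~\ref{tab:list} we list the possible $\beta$ and count their extensions. The following lemma then decides primitivity. If $C_G(H)=1$, the classes of subgroups are the orbits of $\operatorname{Out}H$ on the classes of embeddings, and $N_G(H)/H$ is the stabiliser.

\begin{lemma}\label{l:primcrit}
Let $q\ge19$ appear in Table~\ref{tab:list}. In any coprime characteristic, $H$ is Lie primitive if and only if $C_G(H)=1$.
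\end{lemma}

\begin{proof}
Centralisers of elements have positive dimension, so the condition is necessary. Conversely, let $H$ lie in a maximal closed subgroup $Y$ of positive dimension. We have $\ell=0$ or $\ell\ge7$. By \cite{LS04}, $Y^\circ$ is parabolic, or reductive of maximal rank, or $G_2F_4$, or has only simple factors of rank at most $2$. Moreover $|Y/Y^\circ|$ divides $|W(E_8)|$, while $|H|$ does not, so $H\le Y^\circ$. The group $H$ has no non-trivial homomorphism to a simple group of rank at most $2$. So the last case cannot occur, and in the other three $C_G(H)\ne1$.
\end{proof}

\begin{lemma}\label{l:L}
For $q=11,13,17,19,29$ and $\beta$ as in Table~\ref{tab:list}, the group $L$ has type $A_4$, $A_2^2$, $A_1^4$, $A_2$, $A_1$ respectively. Moreover $K=C_G(\beta(B))$, the group $K^\circ$ is a torus, and $Z(L)^s$ is finite.
\end{lemma}

\begin{proof}
The prime $p$ is good, so $C_G(\beta(U))=L$ is a Levi subgroup. Since $s$ has an eigenvalue of order $m$ on $Z(L)$, the dimension of $Z(L)$ is at least the degree of the $m$th cyclotomic polynomial. Together with $\dim L$, this gives the type for $q=11,19,29$.

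Each orbit of $s$ on the simple factors of $L$ contributes at least $1$ to $k$. If the stabiliser of a factor acts on it by inner automorphisms, the orbit contributes at least the rank of that factor. For $q=17$ this excludes $A_2A_1$ and leaves $A_1^4$, permuted transitively.

For $q=13$, the list of elements of order $13$ in Lemma~\ref{l:list} gives $A_2^2$ or $A_2A_1^3$. In the second case $k=2$ forces $s$ to permute the factors $A_1$ transitively, to act on $A_2$ with one-dimensional fixed space, and to have the eigenvalue $-1$ on $Z(L)$. Then $s^2$ has trace $-1$ on $\Lie L$, hence on $\g$. This is impossible, since elements of order $3$ have trace $-4$, $5$, $14$ or $77$.

In each case the minimal contributions of the simple factors add up to $k$, and the remaining claims follow.
\end{proof}

For $q=25,31,41,49,61$ the group $\beta(U)$ is toral, so $\beta$ is admissible with $L=T$.

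\begin{proposition}\label{p:one}
Let $(\beta,\gamma)$ be as in a row of Table~\ref{tab:list} for $E_8$. Then its extensions form exactly one orbit under $K^\circ$, unless $(q,C_G(\gamma))$ is of type $(25,A_2^2)$ or $(31,A_2A_1)$.
\end{proposition}

\begin{proof}
We check \eqref{e:ineq} using Table~\ref{tab:f} and \eqref{e:delta}. It is enough to do so at the values of $A$ where one of these bounds increases. Outside the two excluded cases the resulting bound for the left side is less than $A$, except that it equals $A$ in the following cases:
\[A=64\ \ (q=17,29),\qquad A=84\ \ (q=13,19),\qquad A=88\ \ (q=17).\]
There the bound for $f_C$ is attained only for $\cO=4A_1$, $2A_2+2A_1$ and $D_4(a_1)+A_1$ respectively. These classes are rigid, so $\delta(\cO)=0$ and the inequality is strict. Apply Corollary~\ref{c:unique}.
\end{proof}

\subsection{Embedding of $\PSL_2(19)$ and $\PSL_2(29)$ in $E_8$}

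Let $w$ be the image of $s$ in $N_G(L)/L$.

For $q=19$ we have $N_G(L)/L=W(E_6)\times2$, and $w$ lies in the unique class of elements of order $9$. The eigenspace containing $\bar X$ is a line, and $\langle w,-1\rangle$ is transitive on its non-zero vectors. Write $s=s_1a$, where $s_1\in E_6$ lifts $w$ and $a\in\SL_3$. Then $s_1^9=1$, so $a$ is regular with $a^9=1$. By Lemma~\ref{l:lang}, the classes of $\beta$ correspond to the classes of such $a$ modulo the centre. There are four, with eigenvalues $1,\lambda^{\pm1}$, where $\lambda^9=1$ and $\lambda\ne1$.

For $q=29$ we have $N_G(L)/L=W(E_7)$, and $w$ lies in the unique class of elements of order $14$. Its centraliser $\langle w\rangle$ has two orbits on the non-zero vectors of the eigenline, and the diagonal automorphism of $H$ interchanges them. Write $s=s_1a$ with $s_1\in E_7$ and $a\in\SL_2$. Now $s_1^{14}$ is the central involution, so $a^{14}=-1$. This gives four classes of $a$ modulo the centre, and so eight classes of $\beta$.

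All these $\beta$ exist. Indeed, a non-zero $\bar X$ in the eigenline defines a homomorphism for which $C_G(\beta(U))$ contains $L$, has semisimple rank at most $2$, and has dimension congruent to $248$ modulo $m$. So this centraliser is $L$.

By Proposition~\ref{p:one}, each $\beta$ gives one class of embeddings with finite centraliser. If $a$ has order $3$ in $\PGL_3$, or order $2$ in $\PGL_2$, then $K$ is disconnected by Lemma~\ref{l:lang}, and $C_G(H)\ne1$ by Lemma~\ref{l:cent}.

In the other cases the centraliser of $a$ in the adjoint group is connected. The group $Z(L)^s$ has order $\det(1-w)$, which is $3$ or $2$, so it is the centre of $[L,L]$. Hence $K\le[L,L]$. Suppose that $1\ne z\in K$ centralises $H$. Then $C_G(z)$ is a product of $E_6$ or $E_7$ with a non-trivial connected group of rank at most $2$. The group $H$ lies in the first factor, so its centraliser is infinite, a contradiction.

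So there are three classes of Lie primitive embeddings for $q=19$, and six for $q=29$. For $q=19$ they are distinguished by the eigenvalues of $s$ on $\Lie L$. The diagonal automorphism therefore fixes each class, and $N_G(H)=\PGL_2(19)$. For $q=29$ it moves each class, which gives three classes of self-normalising subgroups.

\subsection{Embedding of $\PSL_2(q)$ in $E_8$ for $q=25,31,41,49,61$}

Here $s$ lifts a regular element $w\in W=W(E_8)$ of order $m=12,15,20,24,30$. In each case $\det(1-w)=1$. So $K=1$, and the lifts of $w$ are conjugate and have order $m$. The classes of $\beta$ correspond to the $C_W(w)$-orbits of eigenvectors $\bar X$ on which no root vanishes.

\begin{lemma}
There is one class of $\beta$ for $q=25,31$. For $q=41,49,61$ there are two, interchanged by the diagonal automorphism. In all cases $C_G(\beta(B))=1$.
\end{lemma}

\begin{proof}
Let $q\ne25$. The eigenspace is a line. For $\bar X\ne0$ the group $C_G(\beta(U))$ is a Levi subgroup whose centre has dimension at least $8$, so it is $T$. The group $C_W(w)$ is $\langle w,-1\rangle$ for $m=15$ and $\langle w\rangle$ otherwise. This gives the claims.

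Let $q=25$. Make the root lattice $\Lambda$ a $\mathbb Z[i]$-module by $i=w^3$. Then $\bar X$ is a linear form on $\Lambda/(2\pm i)\Lambda\simeq\F_{25}^2$, for one choice of sign. The lattice $(2\pm i)\Lambda$ has minimal norm $10$, so the $240$ roots have distinct non-zero images. They form $20$ orbits under $w$, so they span between $10$ and $20$ of the $26$ lines. Hence the number of forms that vanish on no root is positive and at most $16\cdot24$.

For each such form, $C_G(\beta(U))/T$ is a $5$-group, while $|C_W(w)|=288$. So $C_W(w)$ acts freely on these forms, and therefore transitively. For the same reason $C_G(\beta(B))\le T^w=1$.
\end{proof}

\begin{proposition}
In the cases $(31,A_2A_1)$ and $(25,A_2^2)$ there are exactly two extensions. The diagonal automorphism of $H$ interchanges their classes.
\end{proposition}

\begin{proof}
By Table~\ref{tab:f}, the inequality \eqref{e:ineq} can fail only at $A=29$ in the first case and at $A=46$ in the second. The only characters concerned are the unipotent principal series characters $\chi_E$, where $E$ is the reflection representation $\phi_{8,1}$ of $W$, respectively $\phi_{35,2}=S^2\phi_{8,1}-1$.

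Here $P$ is a Borel subgroup, and $e_Nse_N=r^{-240/m}T_w$ in the Hecke algebra, with $T_w^m=T_{w_0}^2$. Springer's formula \cite{BM} gives
\[\chi_E(se_N)=\tr(w,E)\,r^{-c_E/m},\qquad c_E=120\Bigl(1-\frac{\tr(s_\alpha,E)}{\dim E}\Bigr),\]
where $s_\alpha$ is a reflection. We find $c_E=30$ and $48$ respectively. For $m=15$ the trace of $w$ on $\phi_{8,1}$ is $1$. For $m=12$ the traces of $w$ and $w^2$ on $\phi_{8,1}$ are $0$ and $4$, so $\tr(w,\phi_{35,2})=1$. Thus $\chi_E(se_N)=r^{-2}$ and $r^{-4}$ respectively.

The value $\chi_E(\gamma)$ is the degree of the Harish-Chandra restriction to $C_G(\gamma)$. Its leading term comes from the reflection representation of $W(A_2)$, respectively from the tensor product of the reflection representations of the two factors. Each occurs once in $E$. So $\chi_E(\gamma)\sim r^2$ and $r^4$ respectively, and $\mathcal N(l,\gamma)\to2$. All the sets $lsV$ are $T$-conjugate, so $sV$ meets the class of $\gamma$ in exactly two points. By Theorem~\ref{th:corr} there are two extensions. They are not conjugate, since $C_G(\beta(B))=1$.

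The diagonal automorphism preserves the classes of $\beta$ and $\gamma$. Suppose that it fixes the class of an extension. Then the extension is defined on $\PGL_2(q)$. By Lemma~\ref{l:dim}, $\gamma$ has a square root with centraliser of dimension $240/(q-1)$, which is $8$, respectively $10$. But a square root acts on each factor $A_2$ of $C_G(\gamma)$ as an inner automorphism of order at most $2$. So its centraliser has dimension at least $10$, respectively $12$, a contradiction.
\end{proof}

All these embeddings are Lie primitive by Lemma~\ref{l:primcrit}, and their numbers follow from Table~\ref{tab:list}. This gives the rows of Table~\ref{tab:main} for $q=31,41,61$. It remains to consider the field automorphism of $H$, which sends the class of $\gamma$ to that of $\gamma^p$.

Let $q=49$. Then $\g$ is the sum of four modules of dimension $50$ and one of dimension $48$. So $\gamma$ has trace $-\lambda-\lambda^{-1}$, where $\lambda^{25}=1$ and $\lambda\ne1$. There are only two classes of $\gamma$, so $\lambda$ has order $5$, and $\gamma^7$ is not conjugate to $\gamma$. Hence $\operatorname{Out}H$ acts regularly on the four classes of embeddings.

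Let $q=25$. If $C=C_G(\gamma)$ has type $A_2A_1^3$, then $N_G(C)/C=W(G_2)\times2$ has no element of order $4$, so $\gamma^5$ is not conjugate to $\gamma$. The six classes of embeddings therefore give three classes of subgroups, with normaliser $\PGL_2(25)$.

The two classes of type $A_2^2$ give one class of subgroups, with $|N_G(H):H|=2$. The constituents of $\g$ have dimensions $24$ and $26$, and $s$ has eigenvalues of order $12$ on $\g^U$. So the field automorphism fixes no constituent, and an element inducing it would have trace $0$. No involution of $G$ has trace $0$, so the extension is by the diagonal-field automorphism.

\subsection{Maximality in the finite group}

Let $H\le E_8(r)$ be as in Theorem~\ref{th:E8}. Then $\ell\ge7$. Since $C_G(H)=1$, the Frobenius map fixes $N_G(H)$ pointwise. Let $Y$ be a maximal subgroup of $E_8(r)$ containing $N_G(H)$, and apply \cite[Theorem 2]{LS90}. The group $Y$ does not come from a subgroup of positive dimension, because $H$ is Lie primitive. It is not a subfield subgroup, by the choice of $r$. The exotic local subgroups and the subgroup with socle $\Alt_5\times\Alt_6$ do not contain $H$. So $Y$ is almost simple, with socle $S\ge H$.

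If $S$ is of Lie type in characteristic $\ell$, then $S$ is a group $\PSL_2(\ell^a)$ by \cite[Theorem 1.1]{CrM}, and it cannot contain $H$. Otherwise $S$ appears in \cite{LS99}. For $\ell\ge7$ the only proper inclusion $H<S$ there is $\PSL_2(25)<{}^2F_4(2)'$. The non-trivial irreducible modules of ${}^2F_4(2)'$ of dimension at most $248$ have dimensions $26$, $27$ and $78$, and $248$ is not a sum of these. So $S$ would fix a non-zero vector of $\g$, which $H$ does not. Hence $S=H$ and $Y=N_G(H)$.

\section{Imprimitive subgroups}\label{s:imprim}

A subgroup with non-trivial centraliser is not Lie primitive, so we only consider embeddings with finite centraliser.

\subsection{Embedding of $\PSL_2(11)$, $\PSL_2(13)$ and $\PSL_2(17)$ in $E_8$}

For $q=11$, the element $s$ induces a regular element of order $5$ of $L/Z(L)=\PGL_5$, whose centraliser has five components. For $q=17$, it permutes four factors $\PGL_2$ transitively and $s^4$ induces an involution on each, so $(L/Z(L))^s$ has two components. In both cases $C_G(H)\ne1$, by Proposition~\ref{p:one} and Lemmas~\ref{l:lang} and~\ref{l:cent}.

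Let $q=13$. There is only one class of elements of order $13$ with centraliser of type $A_2^2$. So $N_G(\beta(U))/L$ is cyclic of order $12$, and $s$ is a square modulo $L$. Thus $s$ normalises both factors $A_2$, and it acts on each as an outer automorphism of order $6$ with one-dimensional fixed space. Such an automorphism is unique up to conjugacy. By Lemma~\ref{l:lang}, so is $\beta$. By Proposition~\ref{p:one}, an embedding is then determined by the class of $\gamma$. The three possible classes are Galois conjugate, because $C_G(\gamma)$ has a one-dimensional centre.

Now $H$ embeds in $G_2$, irreducibly in dimensions $7$ and $14$. It also embeds in $F_4$ with finite centraliser, acting as $12\oplus14$ on the minimal module \cite{Se}. The diagonal embedding in $G_2F_4$ has no fixed vector on $\g=14\oplus52\oplus(7\otimes26)$. Its Galois conjugates account for all three classes. They reduce to subgroups of $G_2F_4$ in every coprime characteristic. This completes the proof of Theorem~\ref{th:E8}.

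\subsection{Embedding of $\Alt_6$ in $E_7$}

Since $\dim\g^U=13$, every non-trivial element of $\beta(U)=\langle u_1,u_2\rangle$ has trace $-2$ and centraliser of type $A_2A_5$. Write $u_2=(a,b)$ in the centraliser $(\SL_3\times\SL_6)/\mu_3$ of $u_1$ in $\tilde G$. It centralises only six roots there. So $a$ is regular, and $b$ has three eigenvalues of multiplicity two.

Thus $\beta$ is admissible, $L$ has type $(A_1^3)''$, and $N_G(L)/L=W(F_4)$. The group $C_G(\beta(U))/L$ has order $3$. It is generated by the image of a product $\tau$ of $3$-cycles in $\SL_3$ and $\SL_6$, which permutes the factors $A_1$ cyclically.

The roots of $G$ restrict to a system of type $F_4$ on $Z(L)$, and $X$ is a regular vector for it. So $s$ maps to a regular element of order $4$ of $W(F_4)$. Such an element has square $-1$ and lies in the kernel $W(D_4)$ of the action on the three factors. Since $k=3$, the group $K^\circ$ is a torus, and $s$ induces an element of order $2$ or $4$ on each factor.

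If $j$ of these three elements have order $4$, then $s^2$ has trace $5-4j$ on $\Lie L$, hence on $\g$. Involutions have trace $5$, $-7$ or $25$, so $j=0$ or $3$. It follows that $\tau s\tau^{-1}$ lies in $sL$ and, by Lemma~\ref{l:lang}, is $L$-conjugate to $s$. So $C_G(\beta(B))$ meets $\tau L$, and it has at least three components.

Finally $f_L\le3$, and Table~\ref{tab:f} and \eqref{e:delta} give $4f_C+3+2\delta<A$ for all $\cO\ne1$, where $C$ has type $A_3A_2A_1$. By Corollary~\ref{c:unique} there are at most two $K^\circ$-orbits of extensions. By Lemma~\ref{l:cent}, $C_G(H)\ne1$.

\subsection{Embedding of $\PSL_2(7)$ in $E_7$}

Kac coordinates show that an element of order $7$ with centraliser of dimension $19$ has $L$ of type $A_2A_1^3$. The elements of order $3$ of $N_G(L)/L=W(G_2)$ come from the subgroup $A_5$ that commutes with $A_2$. So $s$ permutes the factors $A_1$ cyclically, and $Z(L)^s$ is finite. Since $k=5$, it induces a regular element of order $3$ on $A_2$. Hence $K^\circ=A_1T_2$, and $K$ has at least three components by Lemma~\ref{l:lang}.

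We verify the hypothesis of Lemma~\ref{l:orbits} with $\nu=1$, $L_1=\SL_3$ and $Z=Z(C)^\circ$, where $C=C_{\tilde G}(\gamma)$. There are then at most two $K^\circ$-orbits of extensions, and $C_G(H)\ne1$ by Lemma~\ref{l:cent}. We take $r\equiv1\pmod4$.

\paragraph{The size of a term.}
For a pair $(\chi,\varphi)$, let $\varphi_1$ be a constituent of the restriction of $\varphi$ to $\SL_3$, taken up to conjugacy under $L$. Its degree has order of magnitude $r^b$, with $b\in\{0,2,3\}$. Put $\epsilon=0$ if the three factors $\SL_2$ act trivially in $\varphi$, and $\epsilon=1$ otherwise. Then $\varphi(1)\asymp r^{b+3\epsilon}$.

A cyclic shift of three tensor factors of dimension $O(r)$ has trace $O(r)$. So the function $l\mapsto\tilde\varphi(ls)$ on $\SL_3$ has mean square norm $O(r^\epsilon)$. These functions are orthogonal for different $\varphi_1$. By Lemma~\ref{l:char}, the term of $(\chi,\varphi)$ in \eqref{e:formula} has norm $O(r^{\Delta/3})$, where
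\[\Delta=3f_C(\cO_\chi)+b+6\epsilon-A(\cO_\chi).\]

\paragraph{The number of terms.}
The semisimple labels $\theta$ of the $s$-stable characters $\varphi$ lie, up to geometric conjugacy, in boundedly many cosets of a three-dimensional torus $S$. This is the identity component of the fixed points of $s$ on the dual torus. The roots trivial on $S$ form a system $A_2^2$.

Suppose that the roots trivial on $\theta$, together with this $A_2^2$, span a Levi subsystem $\Psi$ of corank $d$. There are $O(r^d)$ such labels, and they satisfy $A(\cO_\chi)\ge63-|\Psi^+|$. So the number of pairs with $\cO_\chi=\cO$ is $O(r^d)$, where $d\le3$, and where $d\ge1,2,3$ requires $A(\cO)\ge27,48,57$ respectively.

By Lemma~\ref{l:char}(ii) and the row $A_2A_1^3$ of Table~\ref{tab:f}, the number $b+6\epsilon$ is at most $2$ if $A<26$, at most $6$ if $A<35$, and at most $9$ always. For both types of $C$, Table~\ref{tab:f} now gives
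\begin{equation}\label{e:seven}
\Delta+\tfrac32d<0\qquad(\chi\ne1).
\end{equation}
So a sum of non-trivial terms tends to $0$ in mean square, provided that it splits into mutually orthogonal groups of boundedly many terms.

Let $S_2<S$ be the one-dimensional subtorus belonging to the three factors $A_1$. It is spanned by half the sum of their simple roots, which is a weight of the $56$-dimensional module. The character $\varphi_1$ determines $\theta$ up to boundedly many cosets of $S_2$.

\paragraph{The case $A_4A_2$.}
Here $C$ is a Levi subgroup and $\dim Z=1$. We have $\chi(\gamma z)=\sum_\omega c_\omega\omega(z)$, where $c_\omega=O(r^{f_C})$ and $\omega$ runs over the boundedly many central characters of the constituents of ${}^*R_C\chi$. Each $\omega$ is the image of a Weyl conjugate of $\theta$.

The torus $Z$ acts non-trivially on every weight space of the $56$-dimensional module, because the fundamental coweight that spans it is not in the coroot lattice. So no Weyl conjugate of $S_2$ has trivial image, and only boundedly many terms share a given $(\varphi_1,\omega)$. By \eqref{e:seven}, $\mathcal N(l,\gamma z)\to1$ in mean square.

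\paragraph{The case $A_3^2A_1$.}
Here $Z=1$. Call a pair \emph{generic} if the centraliser of $\theta$ lies in that of $S_2$, which is a Levi subgroup of type $E_6$. For each $\varphi_1$ only boundedly many pairs are not generic. By \eqref{e:seven}, the non-trivial ones among them contribute $o(1)$.

For a generic pair, $\chi=\pm R_M^{\tilde G}\psi$, where $M$ is a rational Levi subgroup of type $E_6$, possibly twisted, and $\psi$ is irreducible. Put $A'=A(\cO_\psi)$, so that $A(\cO_\chi)=27+A'$. Under $C$ the $56$-dimensional module is
\[(4,4,1)\oplus(4^*,4^*,1)\oplus(6,1,2)\oplus(1,6,2).\]
The element $\gamma$ acts as $i$ and $-i$ on the first two summands, and as $\pm1$ on the others. So a conjugate of $\gamma$ in $M$ has centraliser in $M$ of type $A_2^2A_1$ or $A_3A_1^2$, according as it acts by $\pm i$ or by $\pm1$ on the two lines stabilised by $M$.

The character formula for Lusztig induction, and Lemma~\ref{l:char} for $M$, give $\chi(\gamma)=O(r^{6+f'}+r^{5+f''})$. Here $f'$ and $f''$ are the bounds in the two $E_6$ rows of Table~\ref{tab:f}, and $f''\le f'+1$. So the $O(r)$ generic terms with given $\varphi_1$ and $\cO_\psi$ have total norm $O(r^{f'+(b-A')/3})$.

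By the argument used for $d$, the number of possible $\varphi_1$ is $O(r^{d'})$, where $d'\le2$, and where $d'\ge1,2$ requires $A'\ge21,30$ respectively. The table gives $3f'+3+\frac32d'<A'$ whenever $A'>0$. These terms therefore contribute $o(1)$.

There remain the generic pairs with $\psi$ linear. They have $b=0$, so their terms do not depend on $l$. If $M$ is twisted, the Frobenius map interchanges its two stable lines. Since $i\in\F_r$, no rational element of $M$ acts on them as $i$ and $-i$. So $\chi(\gamma)=O(r^5)$, and these terms contribute $O(1/r)$ in total.

If $M$ is split, then $\psi$ is a character of $\F_r^\times$, and $\psi$ and $\psi^{-1}$ give the same $\chi$. We have
\[\chi(1)\sim r^{27},\qquad\chi(\gamma)=(\psi(i)+\psi(-i))r^6+O(r^5).\]
The weights of the $56$-dimensional module that are moved by all three factors $A_1$ form a single orbit of the Weyl group of $L$. By the Mackey formula, $\chi$ lies in exactly one pair with $\epsilon=1$. That pair has multiplicity $1$, with $\varphi(1)=(r+1)^3$ and $|\tilde\varphi(ls)|=r+1$. By Proposition~\ref{p:formula}, its term has absolute value at most $(|\psi(i)+\psi(-i)|+o(1))/r$.

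There are about $r/2$ such characters $\chi$, and $|\psi(i)+\psi(-i)|$ is $2$ for half of them and $0$ for the others. Their total contribution is therefore a constant of absolute value at most $\frac12+o(1)$. So the hypothesis of Lemma~\ref{l:orbits} holds with $\nu=1$.

\subsection{Strong imprimitivity}

We have shown that $C_G(H)\ne1$ for $H\simeq\Alt_6$ and $H\simeq\PSL_2(7)$ in $E_7$. By Section~\ref{s:char} this holds in every coprime characteristic. If $C_G(H)$ is infinite, then $N_G(C_G(H)^\circ)$ shows that $H$ is strongly imprimitive.

Otherwise let $F$ be a minimal non-trivial characteristic subgroup of $C_G(H)$. The subgroup $C_G(F)$ is proper, contains $H$, and is stable under the automorphisms that normalise $H$. It remains to see that it has positive dimension. Since $H\times F$ has order prime to $\ell$, we may check this over $\C$.

If $F$ is elementary abelian, then $C_G(F)/C_G(F)^\circ$ has prime power order, so $H\le C_G(F)^\circ$. Otherwise $F$ is perfect. The component group of $C_G(\beta(B))$ is soluble, so $F\le[K^\circ,K^\circ]$. This forces $q=7$, and then $F$ centralises the factor $T_2$ of $K^\circ$. This completes the proof of Theorem~\ref{th:E7}.

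\end{document}
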